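\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\len}{len}
\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal D}

\title{Quasimorphisms and the coexact spectral gap of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rudd's two-sided comparison between the first eigenvalue
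on coexact 1-forms of a closed hyperbolic manifold and the least ratio of geodesic
length to stable commutator length. The proof passes directly between
quasimorphisms and differential forms and uses no triangulation. It works in every
dimension and reduces the volume factor in both inequalities to a square root, up
to a logarithm in the lower bound.
\end{abstract}

\section{Introduction}

The inequalities of Cheeger and Buser say that the Laplacian on functions has a
small eigenvalue when a small hypersurface bounds only large regions. For coexact
1-forms, the corresponding obstruction is a short loop that bounds only complicated
surfaces. On hyperbolic 3-manifolds the coexact spectrum is of interest because of
its role in the growth of torsion homology \cite{BSV} and in Seiberg--Witten theory
\cite{LL}.

Lipnowski and Stern \cite{LS} proved inequalities of this kind for the finite
covers of a fixed hyperbolic manifold. Rudd \cite{Rudd} made them uniform over all
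closed hyperbolic manifolds with a given lower bound on the injectivity radius. In
this paper we reprove his comparison, in a stronger form, by an argument that never
discretizes the Laplacian.

\subsection{Results}

Let $M=\G\backslash\Hy^n$ be a closed connected hyperbolic manifold, $n\ge2$, and
let $\lambda$ be the first eigenvalue of the Hodge Laplacian on coexact 1-forms.
For $\gamma\in\G$, write $|\gamma|$ for the length of the corresponding closed
geodesic and $\int_\gamma$ for integration over it. On the subgroup
$\G'_\Q=\ker(\G\to H_1(M;\Q))$, stable commutator length is
$\scl(\gamma)=\inf_{m\ge1}\cl(\gamma^m)/m$. Here $\cl(g)$ is the least number of
commutators with product $g$, or $\infty$ if there is no such product. The stable
isoperimetric constant is
\[
\rho(M)=\inf_{\gamma\in\G'_\Q\setminus\{1\}}\frac{|\gamma|}{\scl(\gamma)}.
\]
Throughout, we fix $0<\e\le\min\{1,\inj(M)\}$ and measure the size of $M$ by
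\[
N=\vol(M)/\e^{n}.
\]

\begin{bigthm}\label{A}
There is a constant $C=C(n)$ such that every nontrivial $\gamma\in\G'_\Q$ satisfies
\[
\sqrt\lambda\le C\sqrt N\,\frac{|\gamma|}{\scl(\gamma)}.
\]
Equivalently, $\sqrt\lambda\le C\sqrt N\rho(M)$.
\end{bigthm}

\begin{bigthm}\label{B}
There is a constant $C=C(n)$ such that
\[
\frac{\min\{1,\rho(M)\}}{C\sqrt N}\le\sqrt\lambda
\qquad\text{and}\qquad
\frac{\rho(M)}{C\sqrt N\log(2+N)}\le\sqrt\lambda .
\]
\end{bigthm}

Theorems A and B of \cite{Rudd} are the inequalities
\[
\sqrt\lambda\le A(\e)\vol(M)\rho(M)\quad(n=3),\qquad
\frac{P(H,\e,n)\,\rho(M)}{\vol(M)^{7/2+1/n}}\le\sqrt\lambda\quad(\lambda<H).
\]
Both follow from the theorems above, since $\vol(M)$ is bounded below in terms of
$n$.

The upper bound in \cite{Rudd} is proved with Delaunay triangulations of controlled
shape, smoothed Whitney forms, a comparison between the Hodge Laplacian and a
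cochain Laplacian, and Poincar\'e duality. The lower bound uses an estimate on
fundamental domains from \cite{LS}, a combinatorial Hodge decomposition, and
inequalities of Calegari and Sabourau. For filling area in place of $\scl$,
Boulanger and Courtois \cite{BC} proved a lower bound, and Zung
\cite[Theorem 3.4]{Zung} proved both bounds with the factor $\sqrt{\vol(M)}$ and
additive errors. Zung's proof also starts from a triangulation of bounded geometry.

The work closest to ours is Rudd's recent paper \cite{RuddMag}, which concerns
lower bounds. It derives the area inequality quickly from two descriptions of
Ma\~n\'e's strict critical value. For $\scl$ it assumes $b_1(M)=0$ and $\lambda<1$,
and shows that $\sqrt\lambda$ is at least a multiple of
$\min\{\rho(M)/\sqrt{\vol(M)},\,1/\vol(M)\}$, with explicit constants in dimension
three. That proof uses weak KAM theory and the shadowing of magnetic geodesics.

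Our proof of Theorem \ref{A} rests on one formula. A homogeneous quasimorphism $q$
of defect at most one and a suitable partition of unity $(\phi_g)_{g\in\G}$ on
$\Hy^n$ determine the 1-form
\[
\alpha=\sum_{g,h\in\G}q(g^{-1}h)\,\phi_g\,d\phi_h
\]
on $M$. The form $d\alpha$ is bounded, and
$\int_\gamma\alpha=q(\gamma)+O(|\gamma|)$. The spectral gap bounds the coexact part
of $\alpha$, hence $q(\gamma)$, and hence $\scl(\gamma)$ by Bavard duality. The
formula is the classical smooth Whitney formula \cite{Dod}, with the whole group as
vertex set. Smoothing bounded cochains in this manner is familiar in bounded
cohomology \cite{Gro,Fri}. A quasimorphism is controlled on all triples of group
elements, so we need no control on the sizes or shapes of the supports of the
$\phi_g$.

For Theorem \ref{B} we follow the outline of the area argument in \cite{RuddMag},
and prove directly the one fact about critical values that it needs. The additional
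observation is that a hyperbolic triangle has area at most the length of any of its
sides. This lets us straighten an arbitrary loop at a cost bounded by its length.
It replaces the magnetic dynamics and removes the hypothesis on $b_1(M)$.

Besides Hodge theory and standard hyperbolic geometry, we quote two results, both
also used in \cite{Rudd}. They are Bavard duality (Theorem \ref{bavard}) and
Calegari's length inequality (Theorem \ref{calegari}). The latter serves only to
deduce the second inequality of Theorem \ref{B} from the first.

For completeness we also treat the application made in \cite[Theorem C]{Rudd}. We
use the same manifolds and the same geometric model, and replace the estimates of
$\scl$ by a test form.

\begin{bigthm}\label{C}
There are closed hyperbolic 3-manifolds $W_k$, with injectivity radius bounded
below and volume comparable to $k$, and constants $B,r>0$, such that
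$\sqrt{\lambda(W_k)}\le Be^{-r\vol(W_k)}$.
\end{bigthm}

\subsection{Brief outline}

Section \ref{sec:qm} converts quasimorphisms into forms and forms into
quasimorphisms. Section \ref{sec:norm} contains the elliptic estimate. Theorems
\ref{A} and \ref{B} are proved in Sections \ref{sec:upper} and \ref{sec:lower}.
Section \ref{sec:ex}, which is independent of the others, proves Theorem \ref{C}.

\begin{remark}
In Sections \ref{sec:qm}--\ref{sec:lower}, $C$ denotes a positive constant that
depends only on $n$ and may change from line to line. A form on $M$ and its lifts
to covers have the same name. We do not assume that $M$ is orientable.
\end{remark}

\section{Quasimorphisms and differential forms}\label{sec:qm}

A function $q:\G\to\R$ is a quasimorphism if its defect
$D(q)=\sup_{g,h}|q(g)+q(h)-q(gh)|$ is finite. It is homogeneous if $q(g^m)=mq(g)$
for all $g\in\G$ and $m\in\Z$.

\begin{thm}[{\cite{Bav}; see \cite[Section 3]{Cal}}]\label{bavard}
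If $q$ is a quasimorphism, then $\bar q(g)=\lim_{m\to\infty}q(g^m)/m$ is a
homogeneous quasimorphism and $D(\bar q)\le2D(q)$. For every $\gamma\in\G'_\Q$,
\[
2\scl(\gamma)=\sup\{q(\gamma): q\text{ homogeneous},\ D(q)\le1\}.
\]
\end{thm}

The duality is usually stated on $[\G,\G]$. It extends to $\G'_\Q$ by taking
powers.

\subsection{From quasimorphisms to forms}

Fix a smooth kernel $\kappa\ge0$ on $\Hy^n\times\Hy^n$ that depends only on
$d(x,y)$, vanishes for $d(x,y)\ge1$, and satisfies $\int\kappa(x,y)\,dy=1$. The
number $K=\int|d_x\kappa(x,y)|\,dy$ is independent of $x$ and of $M$. Let $F$ be
any bounded Borel fundamental domain for $\G$, and set
$\phi_g(x)=\int_{gF}\kappa(x,y)\,dy$. These functions are smooth and nonnegative,
their supports form a locally finite family, and
\begin{equation}\label{pou}
\sum_g\phi_g=1,\qquad \phi_{ag}(ax)=\phi_g(x)\quad(a\in\G),\qquad
\sum_g|d\phi_g|\le K.
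\end{equation}

\begin{prop}\label{toform}
Let $q$ be a homogeneous quasimorphism with $D(q)\le1$. There is a smooth 1-form
$\alpha$ on $M$ such that $\|d\alpha\|_\infty\le K^2$ and
\[
\Big|q(\gamma)-\int_\gamma\alpha\Big|\le K|\gamma|
\qquad\text{for all }\gamma\in\G\setminus\{1\}.
\]
\end{prop}

\begin{proof}
Put $f_g=\sum_hq(g^{-1}h)\phi_h$ and $\alpha=\sum_g\phi_g\,df_g$. Since
$f_{ag}(ax)=f_g(x)$, the form $\alpha$ is $\G$-invariant and descends to $M$.
Because $\sum_hd\phi_h=0$,
\[
df_g-df_1=\sum_h\big(q(g)+q(g^{-1}h)-q(h)\big)\,d\phi_h ,
\]
so $|df_g-df_1|\le K$. Now
\[
\alpha-df_1=\sum_g\phi_g\,(df_g-df_1),\qquad
d\alpha=\sum_gd\phi_g\wedge(df_g-df_1),
\]
and \eqref{pou} gives $|\alpha-df_1|\le K$ and $|d\alpha|\le K^2$.

Let $x$ lie on the axis of $\gamma$. The number
$f_1(\gamma^mx)=\sum_hq(\gamma^mh)\phi_h(x)$ is within $1$ of $mq(\gamma)+f_1(x)$.
Integrating $\alpha-df_1$ along the axis from $x$ to $\gamma^mx$ therefore gives
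\[
\Big|m\int_\gamma\alpha-mq(\gamma)\Big|\le Km|\gamma|+1.
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{From forms to quasimorphisms}

In the other direction we use the de Rham quasimorphisms of Barge and Ghys
\cite{BG}. A geodesic triangle in $\Hy^n$ has area at most $\pi$. Its area is also
at most the length of any given side $\sigma$. To see this, enlarge the triangle by
moving the vertex opposite $\sigma$ to infinity along one of the other sides. In
the upper half-plane with that vertex at $\infty$, the enlarged triangle has area
$\int_\sigma|dx|/y\le\len(\sigma)$.

\begin{prop}\label{loops}
Let $\eta$ be a smooth 1-form on $M$ with $\|d\eta\|_\infty\le1$. If $c$ is a
piecewise geodesic loop representing $\gamma\in\G'_\Q$, possibly trivial, then
\[
\int_c\eta\le\len(c)+4\pi\scl(\gamma).
\]
\end{prop}

\begin{proof}
Let $Q(x,y)$ be the integral of $\eta$ over the geodesic from $x$ to $y$ in
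$\Hy^n$. By Stokes' theorem,
\begin{equation}\label{triangle}
|Q(x,y)+Q(y,z)-Q(x,z)|\le\min\{\pi,d(y,z)\}.
\end{equation}
Lift $c$ to a path from $x$ to $\gamma x$, and put $q(g)=Q(x,gx)$. Applying
\eqref{triangle} to the points $x,gx,ghx$ shows that $D(q)\le\pi$. Summing
\eqref{triangle} over the successive segments $[y,z]$ of the lift of $c^m$ that
starts at $x$ gives
\[
m\int_c\eta\le m\len(c)+q(\gamma^m).
\]
Hence $\int_c\eta\le\len(c)+\bar q(\gamma)$. By Theorem \ref{bavard},
$D(\bar q)\le2\pi$ and so $\bar q(\gamma)\le4\pi\scl(\gamma)$.
\end{proof}

\section{Norm estimates}\label{sec:norm}

By the Hodge theorem, every smooth 1-form is the sum of a closed form and a coexact
form, and every coexact form $\beta$ satisfies
$\sqrt\lambda\,\|\beta\|_2\le\|d\beta\|_2$. By the Margulis lemma, $M$ contains an
embedded ball whose radius depends only on $n$. Take $\beta=d^*\omega\ne0$ for a
fixed 2-form $\omega$ supported in such a ball. This shows that
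\begin{equation}\label{margulis}
\lambda\le C,\qquad N\ge\vol(M)\ge1/C.
\end{equation}

The next lemma is a standard interior estimate. We include a proof to exhibit the
dependence on $\e$.

\begin{lem}\label{sup}
Let $\beta$ be a smooth coexact 1-form, and let $\eta$ be a coexact eigenform with
eigenvalue $\lambda$. Then
\[
\|\beta\|_\infty\le C\big(\|d\beta\|_\infty+\e^{-n/2}\|\beta\|_2\big),\qquad
\|d\eta\|_\infty\le C\e^{-n/2}\sqrt\lambda\,\|\eta\|_2 .
\]
\end{lem}

\begin{proof}
Let $\D=d+d^*$, and let $\omega$ be a smooth form of mixed degree on $M$. Lift it
to the upper half-space so that $|\omega|$ is largest at $p=(0,\dots,0,1)$, and let
$w$ be its vector of components in the orthonormal coframe $dx_i/x_n$. Comparing
principal symbols shows that $\D$ acts on components as $x_n\D_0+Z$, where $\D_0$
is the Euclidean $d+d^*$ and $Z$ is a fixed smooth matrix-valued function. Since
$\D_0^2$ is the Euclidean Laplacian, one integration by parts in the Newtonian
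potential gives
\[
|v(p)|\le C\int|x-p|^{1-n}\,|\D_0v|\,dx
\]
for every smooth compactly supported $v$.

Let $0<r\le\e/2$. The Euclidean ball $B(p,r)$ lies in the hyperbolic $\e$-ball
about $p$, so it embeds in $M$, and $1/2\le x_n\le3/2$ on it. Take $v=\chi w$,
where $0\le\chi\le1$ is supported in $B(p,r)$, equals $1$ on $B(p,r/2)$, and has
$|\nabla\chi|\le4/r$. Then
$|\D_0v|\le C(|\D\omega|+|\omega|)+|\nabla\chi||\omega|$. Using Cauchy--Schwarz on
the last term, we obtain
\[
\|\omega\|_\infty\le Cr\big(\|\D\omega\|_\infty+\|\omega\|_\infty\big)
+Cr^{-n/2}\|\omega\|_2 .
\]
By \eqref{margulis} we can choose $r=c(n)\e$ so that $Cr(1+\sqrt\lambda)\le1/2$.
The first claim follows by taking $\omega=\beta$, for which $\D\omega=d\beta$. The
second follows by taking $\omega=\sqrt\lambda\,\eta+d\eta$, for which
$\D\omega=\sqrt\lambda\,\omega$ and $\|\omega\|_2=\sqrt{2\lambda}\,\|\eta\|_2$.
\end{proof}

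\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{A}]
Let $q$ be a homogeneous quasimorphism with $D(q)\le1$. Let $\alpha$ be the form
given by Proposition \ref{toform}, and let $\beta$ be its coexact part. Then
$d\beta=d\alpha$, so $\|d\beta\|_\infty\le K^2$ and
$\|\beta\|_2\le K^2\sqrt{\vol(M)/\lambda}$. The form $\alpha-\beta$ is closed and
$\gamma$ is rationally nullhomologous, so $\int_\gamma\alpha=\int_\gamma\beta$.
Proposition \ref{toform} and Lemma \ref{sup} now give
\[
q(\gamma)\le\big(K+\|\beta\|_\infty\big)|\gamma|
\le C\big(1+\sqrt{N/\lambda}\big)|\gamma|.
\]
By \eqref{margulis}, the right side is at most $C\sqrt{N/\lambda}\,|\gamma|$.
Taking the supremum over $q$ and applying Theorem \ref{bavard} yields
$\scl(\gamma)\le C\sqrt{N/\lambda}\,|\gamma|$.
\end{proof}

In particular, $\rho(M)>0$.

\section{The lower bound}\label{sec:lower}

We first bound a coexact form in terms of its integrals over nullhomologous loops.
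In \cite{RuddMag} this statement is deduced from results on Ma\~n\'e's critical
values \cite{CIPP,PP}. The direct proof below uses two ideas from that theory: the
action potential, and averaging over an amenable deck group as in \cite{FM}.

\begin{prop}\label{dual}
Let $\eta$ be a smooth coexact 1-form and let $L\ge0$. If $\int_c\eta\le L\len(c)$
for every rationally nullhomologous piecewise geodesic loop $c$, then
$\|\eta\|_2\le L\sqrt{\vol(M)}$.
\end{prop}

\begin{proof}
The cover $\widehat M=\G'_\Q\backslash\Hy^n$ has deck group $\Z^b$, where
$b=b_1(M)$, and the hypothesis applies to all piecewise geodesic loops in
$\widehat M$. Fix $o\in\widehat M$ and define
\[
u(x)=\sup_c\Big(\int_c\eta-L\len(c)\Big),
\]
where $c$ runs over the piecewise geodesic paths from $o$ to $x$. Closing up $c$
with a fixed path from $x$ to $o$ shows that $u(x)$ is finite. If $\sigma$ is a
geodesic segment from $x$ to $y$, then appending $\sigma$ or its reverse to a path
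gives
\[
\Big|u(y)-u(x)-\int_\sigma\eta\Big|\le L\len(\sigma).
\]
Thus $u$ is Lipschitz and $|du-\eta|\le L$ almost everywhere.

Let $\theta_m$ be the average of the translates of $du$ by
$\{1,\dots,m\}^b\subset\Z^b$. (If $b=0$, then $\theta_m=du$.) Each $\theta_m$ is
closed in the sense of distributions and satisfies $\|\theta_m-\eta\|_\infty\le L$.
A standard generator of $\Z^b$ changes $\theta_m$ by at most $2\|du\|_\infty/m$ in
$L^\infty$. A weak-$*$ limit of a subsequence therefore descends to a weakly closed
form $\theta$ on $M$ with $\|\theta-\eta\|_\infty\le L$. Since $\eta$ is coexact,
it is orthogonal to $\theta$, and so
$\|\eta\|_2\le\|\eta-\theta\|_2\le L\sqrt{\vol(M)}$.
\end{proof}

For the second inequality of Theorem \ref{B} we also need to know that $\rho(M)$ is
not too large.

\begin{thm}[{\cite[Theorem C]{Cal}}]\label{calegari}
There is $\delta=\delta(n)>0$ such that $\scl(\gamma)\ge\delta$ for every
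$\gamma\in\G'_\Q$ with $|\gamma|>1$.
\end{thm}

\begin{lem}\label{rho}
We have $\rho(M)\le C\log(2+N)$.
\end{lem}

\begin{proof}
Volume grows exponentially in $\Hy^n$, so there is a ball of radius
$R\le C\log(2+N)$ whose volume exceeds $(1+2R)N\ge(1+2R/\e)\vol(M)$. Some orbit
meets this ball in more than $1+2R/\e$ points. Hence more than $1+2R/\e$ elements
of $\G$ move a common point by at most $2R$. These elements do not lie in a cyclic
subgroup, because its generator would have translation length at least $2\e$.
Abelian subgroups of $\G$ are cyclic, so two of the elements have a commutator
$\gamma\ne1$, and $|\gamma|\le8R$. Some power of $\gamma$ has length in $(1,1+8R]$,
and Theorem \ref{calegari} gives $\rho(M)\le(1+8R)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\rho=\rho(M)$. Let $\eta$ be a coexact eigenform with eigenvalue $\lambda$,
scaled so that $\|d\eta\|_\infty=1$. If a loop $c$ represents $\gamma\in\G'_\Q$,
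then $\scl(\gamma)\le\len(c)/\rho$. By Proposition \ref{loops}, we may therefore
apply Proposition \ref{dual} with $L=1+4\pi/\rho$. Together with Lemma \ref{sup},
this gives
\[
1\le C\e^{-n/2}\sqrt\lambda\,\|\eta\|_2\le C\sqrt{N\lambda}\,(1+4\pi/\rho).
\]
That is, $\rho/(\rho+4\pi)\le C\sqrt{N\lambda}$, which proves the first inequality.
The second follows by bounding the denominator with Lemma \ref{rho}.
\end{proof}

\section{An example}\label{sec:ex}

We recall the manifolds of \cite[Section 6]{Rudd}, which adapt a construction of
Brock and Dunfield \cite{BD}. The idea of cutting off a decaying closed form on
such manifolds appears in \cite[Section 2]{AAGLZ}, in a discussion of work of Lott.

Let $S$ be a closed surface of genus two. Choose a symplectic basis $e_1,\dots,e_4$
of its homology in which $L^-=\langle e_1,e_2\rangle$ and
$L^+=\langle e_3,e_4\rangle$ are dual Lagrangians. Let $W^\pm$ be two copies of
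Thurston's tripus, a compact orientable hyperbolic 3-manifold with totally geodesic
boundary of genus two. Identify their boundaries with $S$ so that $L^\pm$ is the
kernel of $H_1(S;\R)\to H_1(W^\pm;\R)$. This is possible because the mapping class
group acts transitively on rational Lagrangians. Let $f$ be a diffeomorphism in a
pseudo-Anosov class that acts on $L^-\oplus L^+$ by $A\oplus A^{-1}$, where
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$; see the proof of
\cite[Lemma 7.1]{BD} for its existence.

Give $S\times\R$ a metric invariant under $T(x,t)=(f(x),t+1)$, and let
\[
X_k=W^+\cup(S\times[0,k])\cup W^-,
\]
where $\partial W^+$ is attached by $x\mapsto(x,0)$ and $\partial W^-$ by
$x\mapsto T^k(x,0)$. Extend the metric over $W^\pm$ independently of $k$. The
geometric input is \cite[Theorem 8.1]{BMNS}, applied as in \cite[Lemma 7.3]{BD}:
\emph{for large $k$ there is a biLipschitz homeomorphism, with constant independent
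of $k$, from $X_k$ to a closed hyperbolic manifold $W_k$.} In particular,
$\inj(W_k)$ is bounded below and $\vol(W_k)$ is comparable to $k$.

\begin{proof}[Proof of Theorem \ref{C}]
On any closed Riemannian manifold, $\sqrt\lambda$ is the infimum of
\[
\|d\alpha\|_2\big/\inf_{dh=0}\|\alpha-h\|_2
\]
over the nonclosed 1-forms with $\alpha,d\alpha\in L^2$. It therefore changes by a
bounded factor under uniformly biLipschitz homeomorphisms, and we may work on
$X_k$.

Let $\mu=(3-\sqrt5)/2<1$ be the smaller eigenvalue of $A$. There is a class
$\xi\in H^1(S;\R)$ that vanishes on $L^+$ and satisfies $f^*\xi=\mu\xi$ and
$\xi(e_1)=1$. As $\xi$ vanishes on $L^+$, it is represented by a closed form
$\theta_0$ on $W^+\cup(S\times[0,\infty))$. On the product part,
$T^*\theta_0-\mu\theta_0=du$ for some function $u$, which we extend smoothly to
$S\times\R$. Choose a smooth function $v$ on $S\times[0,1]$ that is zero near $t=0$
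and equals $u\circ T^{-1}$ near $t=1$. Extend it by zero over $W^+$, and to $t\ge1$
by the rule $v\circ T=\mu v+u$. Then $\theta=\theta_0-dv$ is smooth and satisfies
$T^*\theta=\mu\theta$ on the product part, so $|\theta|=O(\mu^t)$ on
$S\times\{t\}$.

Multiply $\theta$ by a function that falls from $1$ to $0$ with bounded slope
inside $S\times(k-1,k)$. The result is a form $\alpha$ on $X_k$ with
$\|d\alpha\|_2=O(\mu^k)$. Fix a closed 2-form $\omega$, supported in the interior
of $W^+$, that is Poincar\'e dual to a loop in the class $e_1$. This loop is
rationally nullhomologous in $X_k$, because $e_1\in L^-=f^k_*L^-$. Hence
$\int(\alpha-h)\wedge\omega=\xi(e_1)=1$ for every closed 1-form $h$ on $X_k$, and
so $\|\alpha-h\|_2\ge1/\|\omega\|_2$. It follows that
$\sqrt{\lambda(W_k)}=O(\mu^k)$. Since $\vol(W_k)=O(k)$, the theorem follows.
\end{proof}

\end{document}
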